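\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\Ds}{\mathcal{D}^s(M)}
\newcommand{\Dm}{\mathcal{D}^s_\mu(M)}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Burgers shocks and the focal set]{Burgers shocks and the focal set of\\
the volume-preserving diffeomorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all focal points of the group of volume-preserving diffeomorphisms of
a closed Riemannian manifold of dimension $n\ge2$. Along every normal geodesic
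they fill exactly the closed ray that starts at the shock time of the
corresponding Burgers solution. For smooth data, the first focal point is the
zero of a Jacobi field if and only if the flow map has rank at most $n-2$ on an
open set. On a flat manifold, for a generic normal direction, no focal point is
such a zero. We also compute the spectrum of the shape operator and obtain
sharp relations between curvatures of the group and the lifespan of Burgers
solutions.
\end{abstract}

\maketitle

\section*{Introduction}

Since the work of Arnold \cite{Arn}, motions of an ideal fluid have been
studied as geodesics on the group of volume-preserving diffeomorphisms. Khesin
and Misio\l ek \cite{KM} considered the geodesics that leave this group
orthogonally, which are the potential solutions of the inviscid Burgers
equation. Their main theorem \cite[Theorem 2]{KM} places the first focal point
on such a geodesic at the moment of shock formation. The existence of this
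focal point is supported there by a heuristic one-dimensional argument. In this
paper we prove their statement in all dimensions $n\ge2$ and extend it from the
first focal point to all of them, with no assumption on the metric or on the
normal direction.

More precisely, let $M$ be a closed, connected, oriented Riemannian manifold of
dimension $n\ge2$ with volume form $\mu$, and let $s>n/2+1$. Consider
$$
\Dm\subset\Ds\subset H^s(M,M),
$$
the Hilbert manifolds of volume-preserving diffeomorphisms, of all
diffeomorphisms, and of all maps of Sobolev class $H^s$, with the weak
$L^2$-metric, see \cite{EM}. Up to a right translation, a geodesic normal to
$\Dm$ has the form
$$
\eta_t(x)=\exp_x\big(t\grad\phi(x)\big),\qquad \phi\in H^{s+1}(M),
$$
where $\phi$ is not constant. It stays in $\Ds$ until the \emph{shock time}
$T=T(\phi)$, the lifespan of the classical solution of
$$
\partial_tu+\nabla_uu=0,\qquad u|_{t=0}=\grad\phi .
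$$
Since $\eta_T$ is not a diffeomorphism, even the first focal point must be
sought in $H^s(M,M)$. There the geodesic exists for all $t$, the particles
passing freely through each other. A time $t>0$ is \emph{focal} if the
differential of the normal exponential map at $t\grad\phi$ is not invertible,
and \emph{mono-focal} if it is not injective. Our results are the following.

\smallskip
$i)$ The set of focal times is exactly $[T,\infty)$. At each of them the range
of the differential has infinite codimension. On the circle, by contrast,
shocks form but there are no focal points.

$ii)$ At most countably many times are mono-focal. For $\phi\in H^{s+2}(M)$,
the time $T$ is mono-focal if and only if $\rank D\eta_T\le n-2$ on a nonempty
open set. It is not mono-focal for generic or for real-analytic data.

$iii)$ If $M$ is flat, a generic $\phi\in H^{s+1}(M)$ has no mono-focal times
at all. For special potentials on the torus they are dense in $[T,\infty)$.

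$iv)$ The spectrum of the shape operator of $\Dm$ is an explicit interval. Its
upper end $\kappa$ satisfies $\kappa T\le1$ for all $\phi$ if and only if $M$
has non-negative sectional curvature, and $\kappa T\ge1$ for all $\phi$ if and
only if $M$ has non-positive sectional curvature.

$v)$ If $M$ is flat and $n\ge3$, the supremum of the sectional curvatures of
$\Dm$ over the planes containing a unit vector $X$ is $1/T(-p)$, where $p$ is
the pressure of $X$.
\smallskip

Section \ref{s:jacobi} collects the facts on Jacobi fields that we need. Items
$i)$--$iii)$ are proved in Sections \ref{s:focal}--\ref{s:flat}, and items
$iv)$--$v)$ in Section \ref{s:shape}. We do not know whether the generic
statement in $iii)$ holds for curved $M$.

Apart from \cite{KM}, the closest earlier work concerns conjugate points inside
$\Dm$ for $n=3$, where the exponential map is not Fredholm \cite{EMP}. Preston
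showed that the first conjugate point is either not mono-conjugate or of
infinite order \cite{P1}. He also obtained intervals of conjugate points from
an ordinary differential equation depending on a particle and a wave vector
\cite{P2}. The principal symbol plays the role of that equation below, and a
connectedness argument shows that it degenerates at every $t\ge T$. On general
Hilbert manifolds, any closed set of positive times bounded away from zero can
occur as the set of conjugate times \cite{BEPT}. Before the shock, our results
amount to the ellipticity of the linearized Monge--Amp\`ere equation, cf.\
\cite{Lo}, and to the polar factorization \cite{Mc}.

\section{Potential solutions and their Jacobi fields}\label{s:jacobi}

Let $\X^r$ be the space of $H^r$ vector fields on $M$. Let $P$ and $Q=I-P$ be
the Hodge projections onto divergence-free and gradient fields, and let
$S=\nabla\grad\phi$ be the Hessian of the potential. Note that $\phi\in C^2$
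and $\X^s\subset C^1$.

We use parallel transport along $\gamma_x(t)=\eta_t(x)$ to identify
$T_{\eta_t(x)}M$ with $T_xM$, and hence $T_{\eta_t}H^s(M,M)$ with $\X^s$. The
Jacobi equation along $\gamma_x$ becomes
\begin{equation}\label{jacobi}
Y''+R_t(x)Y=0,\qquad R_t(x)=R(\,\cdot\,,\dot\gamma_x)\dot\gamma_x .
\end{equation}
Since $R_t$ is symmetric, the Wronskian
$\langle Y',Z\rangle-\langle Y,Z'\rangle$ of two solutions is constant. Let
$A_t$ and $B_t$ be the matrix solutions with $A_0=B_0'=I$ and $A_0'=B_0=0$. The
matrices $A_t$ and $t^{-1}B_t$ are smooth functions of $(t,\grad\phi(x))$. Thus
they are of class $H^s$ and depend continuously on
$(t,\phi)\in\R\times H^{s+1}$. The Jacobi matrix of the flow is
$$
F_t:=D\eta_t=A_t+B_tS .
$$

Let $T$ be the first positive time at which $\det F_t$ vanishes somewhere. For
$t<T$ the map $\eta_t$ is a covering homotopic to the identity, hence a
diffeomorphism, and $u=\dot\eta_t\circ\eta_t^{-1}$ solves the Burgers equation.
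If $F_T(x)a=0$ with $a\neq0$, then $F_T'(x)a\ne0$, so that
$\nabla u=F_t'F_t^{-1}$ is unbounded as $t\to T$. Thus $T$ is the shock time.
The next statement is the classical Hopf--Lax principle.

\begin{prop}\label{p:hl}
Let $0<t<T$. Then $\gamma_x|_{[0,t]}$ is the only shortest geodesic from $x$ to
$\eta_t(x)$, and
\begin{equation}\label{hl}
\phi(x)+\frac{d^2(x,\eta_t(x))}{2t}<\phi(y)+\frac{d^2(y,\eta_t(x))}{2t}
\qquad\text{for all } y\ne x .
\end{equation}
In particular, $2T\le(\operatorname{diam}M)^2/(\max\phi-\min\phi)<\infty$.
\end{prop}

\begin{proof}
Minimize $\phi(c(0))+\frac12\int_0^t|\dot c|^2$ over paths with
$c(t)=\eta_t(x)$. A minimizer exists. Each minimizer is a shortest geodesic,
and the first variation gives $\dot c(0)=\grad\phi(c(0))$. Hence
$\eta_t(c(0))=\eta_t(x)$, and so $c=\gamma_x$. For the last claim, take for $x$
a maximum point of $\phi$, which is fixed by $\eta_t$, and for $y$ a minimum
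point.
\end{proof}

\begin{prop}\label{p:G}
For $0<t\le T$ the matrix $B_t$ is invertible everywhere, and
$$
G_t:=B_t^{-1}F_t=S+B_t^{-1}A_t
$$
is symmetric and non-negative. It is positive definite for $t<T$.
\end{prop}

\begin{proof}
The Wronskian identities $F^*F'=F'^*F$ and $F^*B'-F'^*B=I$ give
$(F^{-1}B)'=(F^*F)^{-1}$ on $[0,T)$. Hence $F_t^{-1}B_t$ is symmetric, positive
definite and increasing on $(0,T)$. At each point its inverse $G_t$ decreases
to a limit $G_T\ge0$, and $F_T=B_TG_T$. Every vector is the value at $T$ of a
solution of \eqref{jacobi}, so it has the form $F_Ta+B_Tb=B_T(G_Ta+b)$. Thus
$B_T$ is onto.
\end{proof}

By \cite{EM}, the right translates of $P$ form a smooth bundle map over $\Dm$.
Therefore the normal bundle
$$
\mathcal N=\{\grad\psi\circ\zeta:\ \psi\in H^{s+1}(M),\ \zeta\in\Dm\}
$$
is smooth, and so is the normal exponential map
$\Exp:\mathcal N\to H^s(M,M)$, $\Exp V=\exp\circ V$. This map commutes with
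right translations by $\Dm$. We use the terminology of \cite{Gr,KM}.

\begin{defn}
A time $t>0$ is \emph{mono-focal} if the differential of $\Exp$ at $t\grad\phi$
is not injective, \emph{epi-focal} if it is not surjective, and \emph{focal} in
either case. Its \emph{multiplicity} is the dimension of the kernel.
\end{defn}

\begin{prop}\label{p:L}
For $t>0$ the differential of $\Exp$ at $t\grad\phi$ is, up to isomorphisms,
the operator
\begin{equation}\label{L}
L_t=A_tP+B_t(PSP+Q):\ \X^s\to\X^s .
\end{equation}
Both $PSP$ and $L_t$ depend continuously, in the operator norm, on
$(t,\phi)\in\R\times H^{s+1}$. For $0<t\le T$ the projection $P$ maps
$\ker L_t$ isomorphically onto
\begin{equation}\label{ker}
\{w\in\X^s:\ \dv w=0,\ F_tw=0\}.
\end{equation}
\end{prop}

\begin{proof}
Let $\phi$ and $w$ be smooth. In the exterior derivative of the $1$-form dual
to $Sw$, the third derivatives of $\phi$ cancel by the Ricci identity. Only
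products of $S$ with $\nabla w$, and of the curvature with $d\phi$ and $w$,
remain. The field $PSw$ has the same exterior derivative and is
divergence-free. Since $H^{s-1}$ is an algebra, the elliptic estimate for
$d+d^*$ gives
$$
\|PSw\|_{H^s}\le C\|\phi\|_{H^{s+1}}\|w\|_{H^s}.
$$
This extends by density and proves the continuity.

Let $V_\epsilon$ be a curve in $\mathcal N$ over a curve $\zeta_\epsilon$ in
$\Dm$, with $V_0=\grad\phi$. Its velocity at $\epsilon=0$ is described by
$w=\partial_\epsilon\zeta$ and the covariant derivative $z=\nabla_\epsilon V$.
For a smooth divergence-free field $y$, differentiating
$\langle V_\epsilon,y\circ\zeta_\epsilon\rangle_{L^2}=0$ gives
$$
\langle z,y\rangle_{L^2}=-\langle\grad\phi,\nabla_wy\rangle_{L^2}
=\langle Sw,y\rangle_{L^2}.
$$
Thus $Pz=PSw$, while the divergence-free field $w$ and the gradient $Qz$ are
arbitrary. So $v=w+Qz\in\X^s$ parametrizes the tangent space to $\mathcal N$.
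The derivative of $\Exp(tV_\epsilon)$ is the Jacobi field $A_tw+B_tz=L_tv$.

Finally, let $0<t\le T$ and $w=Pv$. Then
\begin{equation}\label{BL}
B_t^{-1}L_tv=G_tw+Q(v-Sw).
\end{equation}
If this vanishes, pairing with $w$ gives $\langle G_tw,w\rangle_{L^2}=0$. Hence
$G_tw=0$ and $v=w+QSw$. Conversely, if $w$ belongs to \eqref{ker}, then
$Sw=-B_t^{-1}A_tw\in\X^s$ and $w+QSw\in\ker L_t$.
\end{proof}

\section{Shock waves and the focal set}\label{s:focal}

The following is our main result.

\begin{thm}\label{t:main}
Let $n\ge2$ and let $\phi\in H^{s+1}(M)$ be non-constant. The set of focal
times of $\Dm$ in the direction $\grad\phi$ is the ray $[T,\infty)$, where $T$
is the shock time. For every $t\ge T$ the range of $L_t$ has infinite
codimension. In particular, all focal times are epi-focal.
\end{thm}

\begin{exmp}
The assumption $n\ge2$ cannot be dropped. On the circle, divergence-free fields
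are constant and $\phi''$ has zero mean, so $PSP=0$. Thus $L_t=P+tQ$ is
invertible for all $t>0$, although a shock forms at $T=-1/\min\phi''$.
\end{exmp}

We use a classical theorem on pseudodifferential operators, see \cite{Se} and
\cite[\S5]{AS}. Identify the unit cotangent bundle with the unit tangent bundle
$UM$. Give the complexification of $\X^r$ the norm
$\|(1+\nabla^*\nabla)^{r/2}\cdot\|_{L^2}$, and let $\mathfrak A$ be the norm
closure of the classical pseudodifferential operators of order zero on this
space. Then $\mathfrak A$ is a $C^*$-algebra containing the compact operators.
The principal symbol extends to an isomorphism from $\mathfrak A$ modulo
compact operators onto the $C^*$-algebra of continuous fields
$\sigma(x,\xi)\in\operatorname{End}(T_xM\otimes\mathbb C)$, $(x,\xi)\in UM$.
In particular, $L\in\mathfrak A$ is Fredholm if and only if its symbol $\sigma$
is invertible everywhere.

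If the range of $L\in\mathfrak A$ has finite codimension, then it is closed and
$LL^*$ is Fredholm, so $\sigma\sigma^*$ is invertible. Hence \emph{if $\sigma$
degenerates at one point, the range of $L$ has infinite codimension}.

\begin{proof}[Proof of Theorem \ref{t:main}]
The symbol of $P$ is the orthogonal projection $\Pi$ onto $\xi^\perp$.
Approximating $\phi$ by smooth functions and using Proposition \ref{p:L}, we
see that $L_t\in\mathfrak A$, with symbol
$$
\sigma_t(x,\xi)=A_t\Pi+B_t(\Pi S\Pi+I-\Pi).
$$

Let $0<t<T$. As in \eqref{BL}, for $v\in T_xM$ we have
$$
B_t^{-1}\sigma_tv=G_t\Pi v+(I-\Pi)(v-S\Pi v).
$$
If this is zero, pairing with $\Pi v$ gives $\Pi v=0$, and then $v=0$. So $L_t$
is Fredholm. The Fredholm operators
$$
L_\tau(P+\tau^{-1}Q)=A_\tau P+B_\tau PSP+\tau^{-1}B_\tau Q,\qquad 0<\tau\le t,
$$
form a continuous path that tends to $I$ as $\tau\to0$. Hence $L_t$ has index
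zero. It is injective by \eqref{ker}, and therefore invertible.

Now fix $t\ge T$. It suffices to find a point of $UM$ at which $\sigma_t$
degenerates. On $H^1$ paths $Y:[0,t]\to T_xM$ with $Y(t)=0$, consider the index
form of a single particle,
\begin{equation}\label{index}
\mathcal I_{x,t}(Y)=\int_0^t\big(|Y'|^2-\langle R_\tau Y,Y\rangle\big)\,d\tau
+\langle SY(0),Y(0)\rangle ,
\end{equation}
and put
$$
\nu(x,\xi)=\min\Big\{\mathcal I_{x,t}(Y):\ Y(0)\perp\xi,\ Y(t)=0,\
\int_0^t|Y|^2d\tau=1\Big\}.
$$
This is the lowest eigenvalue of a regular Sturm--Liouville system, so the
minimum is attained. In a local orthonormal frame over $UM$ with first vector
$\xi$, the forms have a common domain and their coefficients depend
continuously on $(x,\xi)$. Hence $\nu$ is continuous on $UM$.

At a minimum point $x$ of $\phi$ the particle is at rest. There $R_\tau=0$ and
$S\ge0$, so that $\nu(x,\xi)>0$.

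Next, choose $x$ and $a\ne0$ with $F_T(x)a=0$, and a unit vector $\xi\perp a$.
Let $Y(\tau)=F_\tau(x)a$ for $\tau\le T$ and $Y(\tau)=0$ for $T\le\tau\le t$.
Since $Y'(0)=SY(0)$, integration by parts gives $\mathcal I_{x,t}(Y)=0$. Thus
$\nu(x,\xi)\le0$.

Since $n\ge2$, the manifold $UM$ is connected, and so $\nu(x,\xi)=0$ at some
point. A minimizer $Y$ at this point solves \eqref{jacobi} and satisfies the
natural boundary condition $\Pi Y'(0)=\Pi SY(0)$. Put $v=Y(0)+(I-\Pi)Y'(0)$.
Then
$$
Y(0)=\Pi v,\qquad Y'(0)=(\Pi S\Pi+I-\Pi)v .
$$
Hence $v\neq0$ and $\sigma_t(x,\xi)v=Y(t)=0$.
\end{proof}

The theorem has a global form.

\begin{cor}\label{c:global}
A vector $V\in\mathcal N$ is a regular point of $\Exp$ if and only if $\Exp V$
belongs to $\Ds$. The set of regular points is mapped diffeomorphically onto an
open subset of $\Ds$.
\end{cor}

\begin{proof}
Let $t\ge T$. Repeating the last argument on $M$ instead of $UM$, without the
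constraint $Y(0)\perp\xi$, we find a point $x$ and a nonzero solution of
\eqref{jacobi} with $Y'(0)=SY(0)$ and $Y(t)=0$. Then $F_t(x)$ is singular. So
$\eta_t\in\Ds$ only for $t<T$. The first claim now follows from Theorem
\ref{t:main} by right invariance; the case $V=0$ is trivial.

For the second claim we only need injectivity. Let $V=\grad\phi\circ\zeta$ be
regular and let $\zeta'\in\Dm$. Apply \eqref{hl} with $t=1$, $x=\zeta(z)$ and
$y=\zeta'(z)$, and integrate in $z$. The terms with $\phi$ cancel, so, as in
\cite{Mc}, $\zeta$ is the unique minimizer of
$\zeta'\mapsto\int_Md^2(\zeta',\Exp V)\,\mu$. Thus $\Exp V$ determines $\zeta$.
It then determines $V$, by the uniqueness of the shortest geodesics in
Proposition \ref{p:hl}.
\end{proof}

\begin{rem}
In \cite[Proposition 5]{KM} focal points are matched with conjugate points in
the Wasserstein space of densities. By Corollary \ref{c:global} no focal point
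lies in $\Ds$. These conjugate points therefore appear only when the horizontal
lift of the Wasserstein geodesic has left the diffeomorphism group.
\end{rem}

\section{Mono-focal points}\label{s:mono}

Next we ask which focal points are zeros of Jacobi fields. The following
argument is adapted from the one given for conjugate points in \cite{BEPT}.

\begin{prop}\label{p:count}
The set of mono-focal times is at most countable. For each $x\in M$, the
function $t\mapsto\det F_t(x)$ has finitely many zeros in any interval $[0,N]$.
\end{prop}

\begin{proof}
Since $PSP$ is symmetric, the $L^2$-Wronskian of any two Jacobi fields of the
form $J(t)=L_tv$ vanishes at $t=0$, and hence for all $t$. For each mono-focal
$\tau\le N$ choose such a field $J_\tau$ with $J_\tau(\tau)=0$ and with
$e_\tau=J_\tau'(\tau)$ of unit $L^2$-norm. For two such times,
$$
0=\langle e_\tau,J_{\tau'}(\tau)\rangle_{L^2}
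=(\tau-\tau')\big(\langle e_\tau,e_{\tau'}\rangle_{L^2}+O(|\tau-\tau'|)\big)
$$
uniformly on $[0,N]$. So $\|e_\tau-e_{\tau'}\|_{L^2}\ge1$ for distinct
$\tau,\tau'$ in any sufficiently short interval, and the first claim follows
from the separability of $L^2$. The same argument applies to the solutions
$F_t(x)a$ in $T_xM$, whose unit sphere is compact. This gives the second claim.
\end{proof}

\begin{thm}\label{t:first}
If the shock time $T$ is mono-focal, then $\rank D\eta_T\le n-2$ on a nonempty
open subset of $M$. If $\phi\in H^{s+2}(M)$, the converse also holds, and the
multiplicity is then infinite.
\end{thm}

\begin{exmp}
On a surface the condition says that an open set of particles collapses to one
point. Such a collapse is possible on any $M$. Let $r$ be the distance from a
point. Let $b(r)$ be smooth and non-increasing, equal to $1$ near $0$ and to
$0$ for $r\ge r_0$, where $r_0$ is less than the injectivity radius. For the
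radial potential with $\phi'(r)=-rb(r)$ the flow is $r\mapsto r(1-tb(r))$. Thus
$T=1$ and $\eta_1$ is constant on a ball.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{t:first}]
Let $w\neq0$ belong to \eqref{ker} with $t=T$. The flow of the $C^1$ field $w$
preserves both $\mu$ and the map $\eta_T$. On the open set $\{w\ne0\}$ we have
$\rank D\eta_T\le n-1$. We show that equality never holds there.

Otherwise it holds on a nonempty open subset of $\{w\neq0\}$, which contains a
recurrent point $x$ of the flow by Poincar\'e's theorem. Let $q=\eta_T(x)$ and
$Z=\eta_T^{-1}(q)$. The constant rank theorem gives $C^1$ coordinates
$(r,y)\in\R\times\R^{n-1}$, $|r|<2$, $|y|<2$, centered at $x$ and defined inside
this subset, in which $Z$ is the arc $\{y=0\}$. The field $w$ is tangent to
this arc and does not vanish on it, so the arc is part of the orbit of $x$. The
whole orbit lies in $Z$ and is recurrent. It is therefore periodic, that is, an
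embedded circle $\Gamma\subset Z$.

The compact set $\Sigma=\{|r|\le1,\ |y|=1\}$ is disjoint from $Z$. The function
equal to $e^{i\pi r}$ on $\{|r|\le1,\ |y|<1\}$ and to $-1$ elsewhere is
continuous on $M\setminus\Sigma$, and it has degree $\pm1$ on $\Gamma$. So
$\Gamma$ is not contractible in $M\setminus\Sigma$. On the other hand, choose a
small ball $O$ about $q$ whose closure misses $\eta_T(\Sigma)$. For $t<T$ close
to $T$ we have $\eta_t(\Gamma)\subset O$ and $\eta_t(\Sigma)\cap O=\emptyset$.
Since $\eta_t$ is a diffeomorphism, $\eta_t^{-1}(O)$ is a contractible subset
of $M\setminus\Sigma$ containing $\Gamma$. This is a contradiction.

Conversely, let $\phi\in H^{s+2}$, so that $\eta_T\in H^{s+1}$. Shrinking the
open set, we may assume that the rank is a constant $m\le n-2$, and that $m$
components $h_1,\dots,h_m$ of $\eta_T$ in a chart have independent
differentials. Then $\ker D\eta_T=\bigcap_{i\le m}\ker dh_i$. Shrinking again,
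add smooth functions $h_{m+1},\dots,h_{n-2}$ so that all the differentials are
independent. For a smooth $f$ with compact support in this set, define
$w\in\X^s$ by
$$
\iota_w\mu=df\wedge dh_1\wedge\dots\wedge dh_{n-2}.
$$
This form is closed, so $\dv w=0$. Also
$dh_i(w)\,\mu=dh_i\wedge\iota_w\mu=0$, so $F_Tw=0$. Functions $f$ with disjoint
supports give infinitely many independent elements of \eqref{ker}.
\end{proof}

A property is called \emph{generic} if it holds on a countable intersection of
open dense sets.

\begin{prop}\label{p:generic}
For generic $\phi$ in $H^{s+1}(M)$, and for generic $\phi$ in $C^\infty(M)$,
the set $\{\det F_t=0\}$ has empty interior for every $t>0$. The same is true
whenever the metric and $\phi$ are real-analytic. In all these cases the first
focal point is not mono-focal.
\end{prop}

\begin{proof}
Fix distinct points $x,y$ and an integer $N$. The potentials with
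$\det F_t(x)=\det F_t(y)=0$ for some $t\in[0,N]$ form a closed set. We claim
that it has empty interior. Add to $\phi$ a function $\epsilon\chi$, where
$\chi$ is smooth, vanishes near $x$ and equals $\frac12d^2(\cdot,y)$ near $y$.
This does not change $F_t(x)$, and it replaces $F_t(y)$ by
$F_t(y)+\epsilon B_t(y)$.

The polynomial $\det(F_t(y)+\epsilon B_t(y))$ does not vanish at $\epsilon=i$.
Indeed, the complex solution $Y(\tau)=(F_\tau+iB_\tau)a$ satisfies
$\operatorname{Im}\langle Y',\overline Y\rangle\equiv|a|^2$, so it has no zeros
if $a\neq0$. By Proposition \ref{p:count} only finitely many $t$ have to be
considered. Hence all small $\epsilon\ne0$ take $\phi$ out of the closed set.
Now let $x,y$ range over a countable dense subset of $M$, and let $N\to\infty$.

In the analytic case, $\det F_t$ is an analytic function on $M$. It is positive
at a minimum point of $\phi$, where $F_t=I+tS$. The last claim follows from
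Theorem \ref{t:first}.
\end{proof}

\section{Beyond the shock on flat manifolds}\label{s:flat}

Let $M$ be flat. Then $A_t=I$, $B_t=tI$ and $F_t=I+tS$, so that
$L_t=PF_tP+tQ$. Thus $t$ is mono-focal exactly when the system
\begin{equation}\label{eig}
\dv w=0,\qquad PF_tw=0
\end{equation}
has a nonzero solution $w\in\X^s$.

\begin{thm}\label{t:flat}
If $M$ is flat, then for generic $\phi\in H^{s+1}(M)$ there are no mono-focal
times. Thus for all $t\ge T$ the operator $L_t$ is injective but not
surjective.
\end{thm}

\begin{exmp}
Let $M=\R^n/2\pi\mathbb Z^n$ and let $\phi=\phi(x_1)$ be smooth and
non-constant. Then the mono-focal times are dense in $[T,\infty)$. Indeed, for
a positive integer $k$ and a periodic function $f(x_1)$, the real and imaginary
parts of $w=(ikf,-f',0,\dots,0)\,e^{ikx_2}$ solve \eqref{eig} provided that
$$
-f''+k^2(1+t\phi'')f=0 .
$$
By Weyl's law, the operator on the left has
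$$
\frac k\pi\int_0^{2\pi}\max(0,-1-t\phi'')^{1/2}\,dx_1+o(k)
$$
negative eigenvalues. The integral is strictly increasing for $t\ge T$. So if
$T\le t_1<t_2$ and $k$ is large, some eigenvalue vanishes at a time in
$[t_1,t_2]$.
\end{exmp}

\begin{proof}[Proof of Theorem \ref{t:flat}]
Let $w$ solve \eqref{eig}. Then $F_tw$ is a gradient. In its exterior
derivative the third derivatives of $\phi$ cancel, and we find that
\begin{equation}\label{sym}
\text{the matrix } F_t\,Dw \text{ is symmetric.}
\end{equation}
We claim that for generic $\phi$, every solution of \eqref{eig} with any $t>0$
also satisfies
\begin{equation}\label{extra}
\langle\nabla_aw,\xi\rangle=0\quad\text{for all orthonormal } a,\xi\in T_xM
\text{ with } F_t(x)a\in\R\xi .
\end{equation}

\emph{Step 1: the claim implies the theorem.} By Proposition \ref{p:generic} we
may assume that $F_t$ is invertible on a dense set. Suppose that $F_t(x)$ is
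invertible and indefinite. If $a$ is a unit vector with
$\langle F_ta,a\rangle=0$, then \eqref{extra} with $\xi=F_ta/|F_ta|$ gives
$\langle F_t\,Dw\,a,a\rangle=0$. A quadratic form that vanishes on the null
cone of a nondegenerate indefinite form is a multiple of that form. By
\eqref{sym}, $Dw(x)$ is therefore scalar, and it is zero because $\dv w=0$.

If $F_t(x)$ is definite, then by \eqref{sym} the matrix $Dw(x)$ is self-adjoint
for the inner product defined by $\pm F_t(x)$. Hence $\tr(Dw)^2\ge0$ at $x$,
with equality only if $Dw(x)=0$.

By continuity, $\tr(Dw)^2\ge0$ on all of $M$. But on a flat manifold
$$
\int_M\tr(Dw)^2\,\mu=\int_M(\dv w)^2\,\mu=0 .
$$
So $Dw=0$ on a dense set, and $w$ is parallel. Then
$Sw=\grad\langle\grad\phi,w\rangle$, and $0=PF_tw=w$.

\emph{Step 2: compactness.} For an integer $N\ge1$ let $\mathcal K_N(\phi)$ be
the set of solutions $(t,w)$ of \eqref{eig} with $1/N\le t\le N$ and
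$\|w\|_{H^s}\le N$, such that $|\langle\nabla_aw,\xi\rangle|\ge1/N$ for some
$x,a,\xi$ as in \eqref{extra}. The embedding $H^s\subset C^1$ is compact.
Hence, if $\phi_k\to\phi$ in $C^2$ and $(\tau_k,w_k)\in\mathcal K_N(\phi_k)$, a
subsequence converges in $\R\times C^1$ to an element of $\mathcal K_N(\phi)$.
In particular, $\mathcal K_N(\phi)$ is compact and the set
$$
\mathcal B_N=\{\phi\in H^{s+1}(M):\ \mathcal K_N(\phi)\ne\emptyset\}
$$
is closed. The claim will follow if $\mathcal B_N$ has empty interior.

Suppose that $\phi$ is an interior point. We may take it smooth. Solutions of
\eqref{eig} with different $t$ are eigenvectors of $PSP$ with different
eigenvalues, so they are $L^2$-orthogonal. Since $\mathcal K_N(\phi)$ is
compact and $w\ne0$ on it, only finitely many values of $t$ occur. By
compactness again, there are finitely many $(t_j,x_j,a_j,\xi_j)$,
$j=1,\dots,m$, with $a_j,\xi_j$ orthonormal and $F_{t_j}(x_j)a_j=c_j\xi_j$, and
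a small $\delta_0>0$, with the following property. For each
$(t,w)\in\mathcal K_N(\phi)$ there is $j$ such that
\begin{equation}\label{cover}
t=t_j\quad\text{and}\quad|\langle\nabla_{a_j}w,\xi_j\rangle|>\frac1{2N}
\ \text{ on the $\delta_0$-ball about } x_j .
\end{equation}
Here $a_j$ and $\xi_j$ are extended as constant fields in Euclidean coordinates
on that ball. Let $\theta_j$ be a linear function on it with gradient $\xi_j$.

\emph{Step 3: an oscillating perturbation.} For a smooth $b$ supported in such
a ball and any real $r$, the Fourier transform gives
\begin{equation}\label{osc}
\limsup_{k\to\infty}\,k^{-r}\|b\,e^{\pm ik\theta_j}\|_{H^r}\le C_r\|b\|_{L^2}.
\end{equation}
Let $0<\delta<\delta_0$. Choose smooth real functions $\rho_j$ of unit
$L^2$-norm supported in the $\delta$-balls about $x_j$, and put
$$
\chi_k=k^{-s-1}\sum_{j=1}^m\rho_j\cos(jk\theta_j).
$$
By \eqref{osc}, $\limsup_k\|\chi_k\|_{H^{s+1}}$ is bounded independently of
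$\delta$. So there is $\epsilon>0$, independent of $\delta$, such that
$\phi+\epsilon\chi_k\in\mathcal B_N$ for all large $k$. Choose
$(\tau_k,w_k)\in\mathcal K_N(\phi+\epsilon\chi_k)$. Since $\chi_k\to0$ in
$C^2$, along a subsequence $(\tau_k,w_k)\to(t,w)\in\mathcal K_N(\phi)$ in
$\R\times C^1$. Take $j$ as in \eqref{cover}, and drop this index from
$a,\xi,c,\rho,\theta$.

For a symmetric matrix $E$ write
$\omega(E,v)=\langle\nabla_\xi v,Ea\rangle-\langle\nabla_av,E\xi\rangle$. By
\eqref{sym} for the perturbed potential, and since $\dv w_k=0$,
$$
\omega(I+\tau_kS,w_k)-c\dv w_k=-\epsilon\tau_k\,\omega(\nabla^2\chi_k,w_k).
$$
Multiply this identity by $k^{s-1}\rho\,e^{-ijk\theta}$ and integrate over $M$.

On the left we integrate by parts. Using $\partial_a\theta=0$, the bound
$\|w_k\|_{H^s}\le N$, the convergence $\tau_k\to t$, and \eqref{osc} with
$r=-s$, we obtain
$$
ijk^s\int_M\big\langle w_k,\rho\,(F_ta-c\xi)\big\rangle e^{-ijk\theta}\mu+o(1).
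$$
The smooth field $F_ta-c\xi$ vanishes at $x_j$. By \eqref{osc} again, the upper
limit of the modulus of this expression is at most $CN\delta$, with $C$
independent of $\delta$.

On the right, $Dw_k\to Dw$ uniformly, and uniformly
$$
k^{s-1}\nabla^2\chi_k=-\sum_{l=1}^m l^2\rho_l\cos(lk\theta_l)\,
\xi_l\otimes\xi_l+o(1).
$$
For $l\ne j$ we have $\pm l\xi_l\ne j\xi_j$, so by the Riemann--Lebesgue lemma
only the term $l=j$ contributes to the limit. This limit is
$$
-\frac{\epsilon tj^2}{2}\int_M\rho^2\langle\nabla_aw,\xi\rangle\,\mu ,
$$
and by \eqref{cover} its modulus is at least $\epsilon/(4N^2)$. Thus
$\epsilon\le4CN^3\delta$, which is false for small $\delta$.
\end{proof}

\begin{rem}
The perturbations $\epsilon\chi_k$ are small only in $H^{s+1}$, the topology of
the normal space to $\Dm$. We do not know whether Theorem \ref{t:flat} holds
for generic $\phi\in C^\infty(M)$, or on curved manifolds. In those settings
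our generic result concerns only the first focal point.
\end{rem}

\section{The shape operator and the lifespan}\label{s:shape}

We return to an arbitrary $M$. The shape operator of $\Dm$ in the direction
$\grad\phi$ acts on divergence-free fields by $Sh_{\grad\phi}\,w=-PSw$, see
\cite{KM}. Put
$$
\kappa=\kappa(\phi)=-\min_{a\in UM}\langle Sa,a\rangle .
$$
This number is positive, since a subharmonic function on $M$ is constant.

\begin{prop}\label{p:spec}
The spectrum of $Sh_{\grad\phi}$, both in $H^s$ and in $L^2$, is the interval
$[-\kappa(-\phi),\kappa(\phi)]$, and all of it is essential.
\end{prop}

\begin{proof}
The operator $\lambda-Sh_{\grad\phi}$ is invertible or Fredholm exactly when
$P(\lambda+S)P+Q\in\mathfrak A$ is. The symbol of the latter degenerates if and
only if $\lambda$ is an eigenvalue of $-\Pi S\Pi$ on $\xi^\perp$.

All these eigenvalues lie in the stated interval. The largest one is continuous
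on $UM$. It equals $\kappa(\phi)$ when $\xi$ is orthogonal to a vector
minimizing $\langle Sa,a\rangle$, and it is non-positive over a minimum point
of $\phi$. Since $UM$ is connected, it takes all values in $[0,\kappa(\phi)]$.
Replacing $\phi$ by $-\phi$ gives the other half of the interval.

The complement of the interval in $\mathbb C$ is connected. On it the operator
is Fredholm, and it has index zero because it is invertible for large
$\lambda$. It is also injective there, since the $L^2$ numerical range of
$Sh_{\grad\phi}$ lies in the interval.
\end{proof}

Thus $\kappa$ is the largest principal curvature of $\Dm$ in the direction
$\grad\phi$. We now compare it with the lifespan.

\begin{thm}\label{t:life}
Let $\alpha,\beta\ge0$ be such that
$-\alpha^2\le K\max|\grad\phi|^2\le\beta^2$ for all sectional curvatures $K$ of
$M$. Then
\begin{equation}\label{bounds}
\kappa\le\alpha\coth\alpha T,\qquad\text{and}\qquad
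\kappa\ge\beta\cot\beta T\ \text{ if }\beta T<\pi,
\end{equation}
where the right-hand sides mean $1/T$ for $\alpha=0$ and $\beta=0$. Moreover,
$\kappa T\le1$ for all non-constant $\phi$ if and only if $K\ge0$ everywhere,
and $\kappa T\ge1$ for all non-constant $\phi$ if and only if $K\le0$
everywhere. In particular, $T=1/\kappa$ for all $\phi$ exactly when $M$ is
flat.
\end{thm}

\begin{proof}
For $t<T$, the substitution $Y=FZ$ in \eqref{index} gives
$\mathcal I_{x,t}(Y)=\int_0^t|FZ'|^2d\tau\ge0$. Take a unit vector $a$ with
$\langle Sa,a\rangle=-\kappa$ and put
$Y(\tau)=a\sinh\alpha(t-\tau)/\sinh\alpha t$. We get
$0\le\alpha\coth\alpha t-\kappa$, and we let $t\to T$.

Next take a unit vector $a$ with $F_T(x)a=0$ and put $Y(\tau)=F_\tau(x)a$. If
$\beta T<\pi$, then among paths from $a$ to $0$ the integral
$\int_0^T(|Y'|^2-\beta^2|Y|^2)\,d\tau$ is minimized by
$a\sin\beta(T-\tau)/\sin\beta T$. Hence
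$0=\mathcal I_{x,T}(Y)\ge\beta\cot\beta T-\kappa$. This proves \eqref{bounds}
and both ``if'' statements.

For the converses, let $K_0$ be the curvature of the plane spanned by
orthonormal vectors $e_1,e_2\in T_oM$. Take normal coordinates at $o$ with
$\partial_1=e_1$ and $\partial_2=e_2$ at $o$. Choose a smooth $\rho\ge0$
supported in the chart such that $\rho\,|dx_1|^2$ has maximum $1$, attained
only at $o$. Put
$$
\phi_k=\rho\,\big(x_2+k^{-3/2}\cos kx_1\big).
$$
Then $\grad\phi_k$ converges uniformly to a field equal to $e_2$ at $o$, and
the Hessian is
$$
S_k=-k^{1/2}\rho\cos(kx_1)\,dx_1\otimes dx_1+O(1).
$$
Write $\kappa_k=\kappa(\phi_k)$ and $T_k=T(\phi_k)$. We have
$\kappa_k=k^{1/2}+O(1)$, and so $T_k\to0$ by \eqref{bounds}. Any unit vectors
$a_k$ with $\langle S_ka_k,a_k\rangle\le-\kappa_k+O(1)$ can accumulate only at
$\pm e_1\in T_oM$. For such vectors $\langle R_0a_k,a_k\rangle\to K_0$.

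Taylor expansion of $A_t$ and $B_t$ gives, uniformly on $M$,
$$
G_{T_k}=S_k+\frac1{T_k}I-\frac{T_k}3R_0+O(T_k^2).
$$
This matrix is non-negative. Evaluating it on a unit vector that minimizes
$S_k$, we get $1/T_k-\kappa_k\ge T_k(K_0+o(1))/3$. It also has a unit null
vector $b_k$ at some point. For this vector
$\langle S_kb_k,b_k\rangle=-1/T_k+O(T_k)\le-\kappa_k+O(1)$, so evaluating on
$b_k$ gives the opposite inequality. Therefore
$$
1-\kappa_kT_k=\frac{T_k^2}{3}\big(K_0+o(1)\big),
$$
which proves both converses.
\end{proof}

\begin{rem}
For $K\ge0$, a focal point in $(0,1/\|Sh_{\grad\phi}\|]$ was announced in
\cite[Theorem 9]{KM} and was said to be mono-focal. Theorems \ref{t:main} and
\ref{t:life} prove this estimate with $\kappa$ in place of the norm. The change
is necessary: on a flat manifold the first focal time is $1/\kappa(\phi)$,
which exceeds $1/\|Sh_{\grad\phi}\|$ whenever $\kappa(-\phi)>\kappa(\phi)$. By
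Proposition \ref{p:generic} the first focal point is generically not
mono-focal.
\end{rem}

Finally, the lifespan also measures the intrinsic curvature of $\Dm$. The
pressure of a divergence-free field $X\in\X^s$ is defined by
$\grad p=-Q\nabla_XX$. On a flat manifold $\Delta p=-\tr(DX)^2$, so that
$p\in H^{s+1}(M)$. Testing the curvature on concentrated fields, as we do
below, goes back to Rouchon \cite{Ro}, see also \cite{P1,P2}. What we add is
the identification of the supremum with the reciprocal of a lifespan.

\begin{cor}
Let $M$ be flat with $n\ge3$, and let $X\in\X^s$ be divergence-free with
$\|X\|_{L^2}=1$. The supremum of the sectional curvatures of $\Dm$ over all
planes containing $X$ equals $1/T(-p)$, where $T(-p)=\infty$ if $p$ is
constant.
\end{cor}

\begin{proof}
By the Gauss equation \cite{Mi}, the curvature of the plane spanned by $X$ and
$w$ is
$$
\frac{\int_M\nabla^2p\,(w,w)\,\mu-\|Q\nabla_wX\|_{L^2}^2}
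{\|w\|_{L^2}^2-\langle w,X\rangle_{L^2}^2}\,.
$$
Taking $w\perp X$, we see that it is at most $\kappa(-p)=1/T(-p)$.

For the opposite bound, choose a unit vector $a\in T_oM$ with
$\nabla^2p\,(a,a)=\kappa(-p)$, and let $b=\nabla_aX(o)$. Since $n\ge3$, there
is a unit vector $\xi$ orthogonal to both $a$ and $b$. Extend these vectors as
constant fields near $o$, and let $\theta$ be linear with gradient $\xi$. Take
a smooth $\rho$ of unit $L^2$-norm supported in the $\delta$-ball about $o$,
and put $f=\sqrt2\,k^{-1}\rho\sin k\theta$. The fields
\begin{align*}
w_k&=(\partial_\xi f)\,a-(\partial_af)\,\xi=\sqrt2\,\rho\cos(k\theta)\,a+O(1/k),\\
y_k&=(\partial_\xi f)\,b-(\partial_bf)\,\xi=\sqrt2\,\rho\cos(k\theta)\,b+O(1/k)
\end{align*}
are divergence-free. Let $k\to\infty$ and then $\delta\to0$. For $w=w_k$ the
denominator tends to $1$, the first term of the numerator tends to
$\kappa(-p)$, and
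$\|Q\nabla_{w_k}X\|_{L^2}\le\|\nabla_{w_k}X-y_k\|_{L^2}$ tends to $0$.
\end{proof}

\end{document}
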